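\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}\newcommand{\FF}{\mathbb F}\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}\newcommand{\TT}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cY}{\mathcal Y}\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}\newcommand{\cQ}{\mathcal Q}\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\s}{\mathfrak s}\newcommand{\p}{\partial}\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}[1]{\dot H^{#1}_\alpha}\newcommand{\Lp}{L^p_\alpha}
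\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Maximal Regularity of the Heat Equation with Robin Boundary Conditions in a Wedge for All Angles and the Full Range of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Well-posedness and regularity of arbitrary order are proved for the heat equation with Robin boundary conditions in a wedge $\Omega\times\R^d$, in $L^q(L^p)$-spaces with a power weight. Every opening angle and every weight in the Muckenhoupt range is admitted, including the resonant ones. We find the sharp dependence of the estimates on the Robin parameter and decide when they hold globally in time. This extends the $L^2$-theory of Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer.
\end{abstract}

\section{Introduction}

Let $\gamma\in(0,\infty)$ and $d\in\N_0$. We study the problem
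\begin{equation}\label{bvp}
\left\{\begin{aligned}
\p_tU-\Delta U&=F&&\text{in }\R_+\times\Omega\times\R^d,\\
\gamma U+\p_\nu U&=G&&\text{on }\R_+\times\p'\Omega\times\R^d,\\
U|_{t=0}&=0&&\text{in }\Omega\times\R^d,
\end{aligned}\right.
\end{equation}
where $\Omega=\{r(\cos\phi,\sin\phi):r>0,\ 0<\phi<\theta\}$ has opening angle $\theta\in(0,2\pi)$, $\p'\Omega=\p\Omega\setminus\{0\}$, and $\nu$ is the outer normal. Points of $\Omega\times\R^d$ are written $(x,z)$, and $r=|x|$.

The weighted theory of elliptic problems in such domains goes back to Kondrat'ev \cite{Kon}, see \cite{MP} for $p\neq2$. For the heat equation with Dirichlet or Neumann conditions, weighted $L^p$-estimates are due to Solonnikov \cite{Sol} and Nazarov \cite{Naz}. We refer to \cite{KN} for oblique derivatives and to \cite{CLW} for the $H^\infty$-calculus of the Dirichlet Laplacian. These boundary conditions are invariant under scaling, whereas the Robin condition introduces the length $1/\gamma$. Solonnikov and Frolova \cite{SF} studied the Laplace equation in an angle with a condition of the third kind and gave parabolic applications. A similar length occurs for the Stokes system with Navier slip \cite{Stokes,GKLMS}.

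The closest earlier work is that of Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer \cite[Theorems 1.1 and 1.2]{B}. They prove well-posedness and regularity of any order for \eqref{bvp} with $d=0$, in $L^2$-spaces with the weights $r^{-\alpha}$ and $e^{-\beta t}$. They assume that $\pi/\theta$ is irrational, that $\alpha\in(-1,0)$ avoids the resonances of the Neumann Laplacian, and that $\beta\ge\gamma^2$. At base regularity their data must also lie in certain unweighted spaces. The case $d\ge1$ is proposed in a remark. We remove all of these restrictions and work in $L^q(L^p)$.

\medskip

Our argument has three parts. First, the resolvent is bounded pointwise by a maximal function, which controls $\p_tU$. The use of Gaussian bounds for this purpose is well known, cf.\ \cite{CLW}, and so is the description of boundary data as traces of interior functions, cf.\ \cite{SS}. Second, we control the solution at large distances by an explicit barrier which vanishes on the boundary of a translated wedge. It reflects the principle that a Robin condition acts like a Dirichlet condition at scales above $1/\gamma$, see \cite{DD} for a general version. Third, we iterate the Neumann estimate at the tip, using the exponents $n+m\pi/\theta$ as in \cite{B}. Instead of subtracting an expansion, we annihilate it by averaging operators, with one factor for each pair $(n,m)$. Coinciding exponents and resonant weights then need no separate treatment. Norms containing polynomials in $r\p_r$ were used for the thin-film equation in \cite{GGKO}, and critical weights were analysed in a related way in \cite{CDN}.

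\medskip

For $p,q\in(1,\infty)$, $\alpha\in\R$ and $\beta\ge0$ we put
\begin{equation}\label{K}
\kappa:=\frac\pi\theta,\qquad \sigma:=2+\alpha-\frac2p,\qquad
\rho:=\max\Big\{1,\frac{\gamma}{\sqrt\beta}\Big\},\qquad
K:=1+\int_1^\rho s^{\sigma-\kappa}\,\frac{\mathrm ds}s .
\end{equation}
The condition $0<\sigma<2$ says that $r^{-\alpha p}$ is a Muckenhoupt $A_p$-weight on $\R^2$. For $p=2$ it reads $|\alpha|<1$. We have $K=1$ if $\beta\ge\gamma^2$. In general, $K$ is comparable to $1$, $1+\log\rho$ or $\rho^{\sigma-\kappa}$, according to whether $\sigma<\kappa$, $\sigma=\kappa$ or $\sigma>\kappa$.

The spaces below are defined in Section \ref{sec:def}. In brief, $\FF_0$ is $L^q(L^p)$ with the weight $e^{-\beta t}r^{-\alpha}$, and functions in $\EE_{\ell+2}$ have $\ell+2$ parabolic derivatives in this space up to an expansion at the tip. As in \cite{B}, the norms depend on $\gamma$ through scaling.

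\begin{theorem}[Well-Posedness]\label{thm1}
Let $\theta\in(0,2\pi)$, $d\in\N_0$, $p,q\in(1,\infty)$ and $0<\sigma<2$. Let $\gamma>0$ and $\beta\ge0$, where $\sigma<\kappa$ if $\beta=0$. For all
\[
F\in\FF_0=\LL_\beta(\Lp),\qquad G\in\GG_0=\LL_\beta(\p\HH1)\cap\TT_\beta
\]
problem \eqref{bvp} has a unique solution $U\in\EE_2$, and
\[
\|\p_tU\|_{\FF_0}+K^{-1}\|U\|_{\EE_2}\le C\big(\|F\|_{\FF_0}+\|G\|_{\GG_0}\big)
\]
with $C$ depending only on $\theta,d,p,q,\alpha$.
\end{theorem}

Higher regularity requires no further condition on the parameters.

\begin{theorem}[Higher Regularity]\label{thm2}
In the situation of Theorem \ref{thm1}, let $\ell\in\N$, $F\in\FF_\ell$ and $G\in\GG_\ell$. Then $U\in\EE_{\ell+2}$, and
\[
\|U\|_{\EE_{\ell+2}}\le CK\big(\|F\|_{\FF_\ell}+\|G\|_{\GG_\ell}\big)
\]
with $C$ depending only on $\theta,d,p,q,\alpha,\ell$.
\end{theorem}

We check in Section \ref{sec:char} that these results contain the two theorems of \cite{B}. Our third result shows that the factor $K$, the range of weights, the logarithms in our spaces and the condition $G\in\TT_\beta$ are all necessary.

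\begin{theorem}[Optimality]\label{thm3}
Let $d=0$ in (i)--(iii).
\begin{enumerate}
\item Let $0<\sigma<2$. For each $\beta>0$ there is $F\neq0$ such that the solution with $G=0$ satisfies $\|U\|_{\EE_2}\ge cK\|F\|_{\FF_0}$, with $c>0$ independent of $\beta$ and $\gamma$. If $\sigma\ge\kappa$, no estimate $\|U\|_{\EE_2}\le C\|F\|_{\FF_0}$ holds for $\beta=0$.
\item Let $\sigma\notin(0,2)$, $\beta\ge0$ and $G=0$. Then no estimate $\|\p_tU\|_{\FF_0}\le C\|F\|_{\FF_0}$ holds for the variational solutions with bounded $F$ of compact support in $\R_+\times(\overline\Omega\setminus\{0\})$.
\item Let $\kappa\in\mathbb Q$, $0<\sigma<1$ and $\beta>0$. There are $\ell\in\N$ and data in $\FF_\ell\times\GG_\ell$ whose expansions at the tip contain no logarithm, while that of $U\in\EE_{\ell+2}$ does.
\item Let $0<\sigma<2$ and $\beta\ge\gamma^2$. If $U\in\EE_2$ solves \eqref{bvp} with $F\in\FF_0$ and $G\in\LL_\beta(\p\HH1)$, then $G\in\TT_\beta$.
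\end{enumerate}
\end{theorem}

Below the first resonance we obtain a global estimate in norms which do not involve $\gamma$.

\begin{corollary}\label{cor}
Let $0<\sigma<\min\{2,\kappa\}$ and $G=0$. Then, in the norm of $L^q(\R_+;L^p(\Omega\times\R^d))$,
\[
\|r^{-\alpha}\p_tU\|+\|r^{-\alpha}\nabla^2U\|\le C\|r^{-\alpha}F\|
\]
with $C$ independent of $\gamma$. For $d=0$, $\theta\ne\pi$ and $\kappa\le\sigma<2$ this estimate fails for every $\gamma>0$.
\end{corollary}

\begin{remark}
We do not track the dependence of $C$ on $\theta$ and $\alpha$. For $\beta<\gamma^2$ we do not claim that the norm of $\GG_0$ is the weakest one for which Theorem \ref{thm1} holds.
\end{remark}

Section \ref{sec:pre} introduces the spaces. In Section \ref{sec:var} we estimate the variational solution of the resolvent problem and construct the barrier. Section \ref{sec:par} contains the regularity theory and the proofs of the main results. Two appendices treat the Neumann problem and some local estimates.

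\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Definition of Spaces}\label{sec:def}

Let $S_\gamma(t,x,z):=(t/\gamma^2,x/\gamma,z/\gamma)$. Passing to $U\circ S_\gamma$, $\gamma^{-2}F\circ S_\gamma$, $\gamma^{-1}G\circ S_\gamma$ and $\beta/\gamma^2$ reduces \eqref{bvp} to $\gamma=1$. The norms for general $\gamma$ are by definition those of the rescaled quantities. \emph{From now on $\gamma=1$, and $0<\sigma<2$ unless stated otherwise.} Implicit constants never depend on $\beta$.

We write $D:=r\p_r$, $\s_k:=\sigma+k-2$, $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $\Sigma:=\{\mu\neq0:|\arg\mu|<3\pi/4\}$. Note that $\kappa>\frac12$ and $-2<\s_0<0$. We fix a smooth function $\zeta=\zeta(r)$ with $1_{[0,1]}\le\zeta\le1_{[0,2]}$. Let $e$ be the unit vector along the bisector of $\Omega$. Then $\Omega$ is a Lipschitz epigraph in the direction $e$. Each $x\in\Omega$ is uniquely of the form $y+se$ with $y\in\p\Omega$ and $s>0$, and we have $\mathrm dx=\sin(\theta/2)\dd y\dd s$ and $|y+se|\approx|y|+s$.

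\begin{definition}[Regular spaces]
For $k\in\N_0$ and $\tau\in\R$ let $V^k_\tau$ be the space with norm
\[
\|v\|_{V^k_\tau}:=\sum_{i+j\le k}\|r^{-\tau}D^i\p_\phi^jv\|_{L^p(\Omega,r^{-2}\mathrm dx)}.
\]
For $k\ge1$ its trace space on $\p'\Omega$ is denoted by $\p V^k_\tau$. It consists of those $g$ for which, on both sides, $r^{-\tau}g\in W^{k-1/p,p}(\R)$ as a function of $\log r$. We put $\Lp:=V^0_{\s_0}$, so that $\|f\|_{\Lp}=\|r^{-\alpha}f\|_{L^p(\Omega)}$.
\end{definition}

These norms are equivalent to weighted $\ell^p$-sums of Sobolev norms over dyadic annuli. Hence $V^k_\tau$ and $\p V^k_\tau$ form complex interpolation scales in $\tau$, and $[V^0_{\tau_0},V^2_{\tau_2}]_{1/2}=V^1_{(\tau_0+\tau_2)/2}$, see \cite[Section 5.6]{BL}. The dilation $v\mapsto v(s\,\cdot)$ has norm $s^\tau$ on $V^k_\tau$ and $\p V^k_\tau$. Therefore $D-\lambda$ has a bounded inverse on these spaces for $\tau\ne\lambda$, given by
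\begin{equation}\label{hardy}
(D-\lambda)^{-1}v(x)=\int_0^1s^{-\lambda}v(sx)\frac{\mathrm ds}s\quad(\tau>\lambda),\qquad
(D-\lambda)^{-1}v(x)=-\int_1^\infty s^{-\lambda}v(sx)\frac{\mathrm ds}s\quad(\tau<\lambda).
\end{equation}
For $\lambda\ge0$ we define $Z_\lambda:=(D-\lambda)(D+2)^{-1}$, that is,
\[
Z_\lambda v(x)=v(x)-(\lambda+2)\int_0^1v(sx)\,s\dd s .
\]
These operators are bounded on $L^\infty$, and on $V^k_\tau$ and $\p V^k_\tau$ for $\tau>-2$. They commute with each other, with $D$ and $\p_\phi$, and with traces. If moreover $\tau\neq\lambda$, then $Z_\lambda$ is an automorphism with inverse $1+(\lambda+2)(D-\lambda)^{-1}$. With products over $m\in\N_0$ and $n\in\N$, put
\[
\cY_\tau:=\prod_{m\kappa\le\tau}Z_{m\kappa},\qquad
\cZ^+_\tau:=\prod_{n+m\kappa\le\tau}Z_{n+m\kappa},\qquad
\cZ_\tau:=\cY_\tau\cZ_\tau^+ .
\]
All three are the identity for $\tau<0$. Let $\cQ:=\{n+m\kappa:n,m\in\N_0\}$, and let $\mathfrak m(\lambda)$ be the number of such representations of $\lambda$. Solving an Euler equation, we see that the kernel of $\cZ_\tau$ in sums of spaces $V^k_{\tau'}$ with $\tau'>-2$ is
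\[
\cP^k_\tau:=\Big\{\sum_{\lambda\in\cQ,\ \lambda\le\tau}\ \sum_{0\le i<\mathfrak m(\lambda)}a_{\lambda,i}(\phi)\,r^\lambda\log^ir\ :\ a_{\lambda,i}\in W^{k,p}(0,\theta)\Big\}.
\]

\begin{definition}[Singular spaces]
For $v$ supported in $\{r\le2\}$, and for $u$ defined on $\Omega$, let
\[
\|v\|_{S^k_\tau}:=\|v\|_{V^k_{\s_0}}+\|\cZ_\tau v\|_{V^k_\tau},\qquad
\|u\|_{\HH k}:=\|\zeta u\|_{S^k_{\s_k}}+\|(1-\zeta)u\|_{V^k_{\s_k}}.
\]
The spaces $S^k_\tau$ and $\HH k$ consist of the functions with finite norm. Replacing $V$ by $\p V$ defines $\p S^k_\tau$ and $\p\HH k$ for $k\ge1$.
\end{definition}

In particular $\HH0=\Lp$. For a Banach space $X$ let $\LL_\beta(X)$ be the space of functions $W$, vanishing for $t<0$, with $e^{-\beta t}W\in L^q(\R;L^p(\R^d;X))$. For $j>0$ we define the injective operator
\[
\Lambda^{-j}W(t):=\int_0^t\frac{(t-s)^{j/2-1}}{\Gamma(j/2)}\,e^{(t-s)\Delta_z}W(s)\dd s .
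\]
For $\beta>0$ it has norm at most $\beta^{-j/2}$ on $\LL_\beta(X)$, and it acts on $e^{-\beta t}W$ as the Fourier multiplier $\mu^{-j/2}$, where $\mu=\beta+i\eta+|\xi|^2$ and $(\eta,\xi)$ is dual to $(t,z)$. We write $\Lambda^jU=W$ if $U=\Lambda^{-j}W$. Thus $\Lambda^2=\p_t-\Delta_z$ with zero initial value.

\begin{definition}[Parabolic norms]
Let $\TT_\beta$ be the space of traces $G=\tilde G|_{\p'\Omega}$, taken along the rays $y+se$, with norm
\[
\|G\|_{\TT_\beta}:=\inf_{\tilde G}\big(\|\Lambda\tilde G\|_{\LL_\beta(\Lp)}+\|\p_e\tilde G\|_{\LL_\beta(\Lp)}\big).
\]
For $\ell\in\N_0$, with sums over $j,k\in\N_0$, the spaces $\FF_\ell$, $\EE_{\ell+2}$ and $\GG_\ell$ are defined by
\begin{gather*}
\|F\|_{\FF_\ell}:=\sum_{j+k\le\ell}\|\Lambda^jF\|_{\LL_\beta(\HH k)},\qquad
\|U\|_{\EE_{\ell+2}}:=\sum_{2\le j+k\le\ell+2}\|\Lambda^jU\|_{\LL_\beta(\HH k)},\\
\|G\|_{\GG_\ell}:=\sum_{j+k\le\ell}\|\Lambda^jG\|_{\LL_\beta(\p\HH{k+1})}+\sum_{j\le\ell}\|\Lambda^jG\|_{\TT_\beta}.
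\end{gather*}
\end{definition}

A solution in $\EE_2$ satisfies the equation almost everywhere and the boundary condition in the sense of traces. The initial condition is built into the space.

\subsection{Characterizations of the Norms}\label{sec:char}

\begin{lemma}\label{lem:sp}
The following assertions hold, and (i)--(iii) hold also for the boundary spaces.
\begin{enumerate}
\item If $v$ is supported in $\{r\le2\}$ and $\tau'\le\tau\le\tau''$, then $\|v\|_{S^k_{\tau'}}\lesssim\|v\|_{V^k_{\s_0}}+\|\cZ_{\tau''}v\|_{V^k_\tau}$. In particular $S^k_\tau\hookrightarrow S^k_{\tau'}$, and $S^k_\tau\hookrightarrow V^k_{\tau'}$ if also $\tau'<0$.
\item For $\tau>0$ we have $\|\cZ_\tau^+(rv)\|_{V^k_\tau}\approx\|\cZ_{\tau-1}v\|_{V^k_{\tau-1}}$ and $\|\cZ_\tau^+(r^2v)\|_{V^k_\tau}\lesssim\|\cZ_{\tau-2}v\|_{V^k_{\tau-2}}$.
\item If $\s_k\notin\cQ$, then $\HH k=V^k_{\s_k}\oplus\zeta\cP^k_{\s_k}$ with equivalent norms.
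\item Functions in $\HH2$ are bounded near the tip.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For $\tau'\le\s_0$ this follows from the support condition. Otherwise $\cZ_{\tau''}v\in V^k_{\s_0}\cap V^k_\tau\subset V^k_{\tau'}$. By \eqref{hardy}, each factor $Z_\lambda$ with $\lambda>\tau'$ has the same bounded inverse on $V^k_{\s_0}$ and on $V^k_{\tau'}$. Removing these factors leaves $\cZ_{\tau'}v$.

(ii): For $i\in\{1,2\}$ we have $Z_{\lambda+i}(r^iv)=r^i(D+2)(D+2+i)^{-1}Z_\lambda v$, and $(D+2)(D+2+i)^{-1}$ is an automorphism of $V^k_{\tau-i}$. The factors of $\cZ^+_\tau$ with $n\ge i$ are exactly the $Z_{\lambda+i}$ for which $Z_\lambda$ is a factor of $\cZ_{\tau-i}$. The remaining factors occur only for $i=2$ and are bounded on $V^k_\tau$.

(iii), (iv): Let $\s_0\le\tau\notin\cQ$ and $v\in S^k_\tau$. There is $v_0\in V^k_\tau$ with $\cZ_\tau v_0=\cZ_\tau v$, so that $P:=v-v_0\in\cP^k_\tau$. Since $(1-\zeta)P\in V^k_\tau$, we get $v\in V^k_\tau+\zeta\cP^k_\tau$. Conversely, $\cZ_\tau(\zeta^2P)=-\cZ_\tau((1-\zeta^2)P)\in V^k_\tau$ for all $P\in\cP^k_\tau$. The sum is direct, and (iii) follows from the open mapping theorem. For (iv) use (i) with $0<\tau<\min\{1,\kappa,\sigma\}$. Then $\zeta u=v_0+\zeta a(\phi)$ with $v_0\in V^2_\tau$ and $a\in W^{2,p}$, and both terms are bounded near the tip by Sobolev's embedding.
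\end{proof}

\begin{lemma}[Boundary data in the Hilbert case]\label{lem:hil}
For $p=q=2$ and $\beta>0$ we have
\[
\|G\|_{\TT_\beta}\lesssim\|r^{-\alpha}\Lambda^{1/2}G\|_{\LL_\beta(L^2(\p\Omega))}+\|G\|_{\LL_\beta(\p\HH1)}.
\]
\end{lemma}

\begin{proof}
We use Plancherel's theorem and $\int_0^\infty|\sqrt\mu\,e^{-s\sqrt\mu}|^2\dd s\lesssim|\mu|^{1/2}$. For $\alpha\ge0$ take $\tilde G(y+se):=e^{-s\Lambda}G(y)$ and note that $|y+se|^{-\alpha}\lesssim|y|^{-\alpha}$. For $\alpha<0$ multiply this extension by $\zeta(s/|y|)$, on whose support $|y+se|\approx|y|$. The derivative of the cut-off contributes the norm of $r^{-\alpha-1/2}G$ in $\LL_\beta(L^2(\p\Omega))$. This is controlled because $\p\HH1=\p V^1_\alpha$ for $\alpha<0$.
\end{proof}

We can now compare with \cite{B}. The hypotheses made there imply that $\mathfrak m=1$ on $\cQ$ and $\s_k\notin\cQ$ for $k\le\ell+2$. By \eqref{hardy} with $\lambda=0$, the regular norm of order $k$ in \cite{B} is equivalent to that of $\bigcap_{j\le k}V^j_{\s_j}$. By Lemma \ref{lem:sp}(iii), the space $H^k_\alpha(\Omega)$ of \cite{B} is therefore $\bigcap_{j\le k}\HH j$, and $H^{k-1/2}_\alpha(\p'\Omega)$ embeds into $\p\HH k$. For $\beta\ge1$ we have $K=1$ and $\|\Lambda^{-1}\|\le1$. So the solution spaces of \cite{B} coincide with ours, and by Lemma \ref{lem:hil} the data spaces embed into ours, even without the unweighted conditions. Here we read the misprinted order $\ell-2$ in the space $\FF_\ell$ of \cite{B} as $\ell-j$. The additional boundary term in \cite[Theorem 1.1]{B} is bounded by $\|U\|_{\EE_2}$ through the trace inequality proved there.

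\subsection{Multiplier and Interpolation Estimates}

We use the following results for closed subspaces $X,Y$ of $L^p$-spaces. If $\{M(\eta),\eta M'(\eta):\eta\ne0\}\subset\mathcal L(X,Y)$ is $R$-bounded, then $M$ is a Fourier multiplier from $L^q(\R;X)$ to $L^q(\R;Y)$ \cite{Wei}. If the operators $|\xi|^{|a|}\p_\xi^aM(\xi)$, $\xi\neq0$, $|a|\le d$, lie in one $R$-bounded set for all $M$ in some family, then the corresponding multipliers from $L^p(\R^d;X)$ to $L^p(\R^d;Y)$ form an $R$-bounded family \cite{GW}.

\begin{lemma}\label{lem:mult}
Let $X,Y$ be finite products of spaces $V^k_\tau$, and let $\Phi:\Sigma\to\mathcal L(X,Y)$ be holomorphic with $R$-bounded range. For $\beta>0$ the symbol $\Phi(\beta+i\eta+|\xi|^2)$ defines an operator $\Phi(\Lambda^2):\LL_\beta(X)\to\LL_\beta(Y)$ whose norm is at most a constant times the $R$-bound. Moreover,
\[
\|\p_tU\|+\|\nabla_z^2U\|+\beta\|U\|\lesssim\|\Lambda^2U\|,\qquad\|\nabla_zU\|\lesssim\|\Lambda U\|\qquad\text{in }\LL_\beta(X).
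\]
\end{lemma}

\begin{proof}
By Cauchy's formula, $\{\mu^n\Phi^{(n)}(\mu):\Re\mu>0\}$ is $R$-bounded for each $n$. Since $|\mu|\ge\max\{|\eta|,|\xi|^2\}$, we may apply the second result in $\xi$ and then the first in $\eta$. The support in $\{t\ge0\}$ is preserved, since the symbol is bounded and holomorphic in $\beta+i\eta$ in the right half-plane. The symbols $(\beta+i\eta)/\mu$, $\beta/\mu$, $\xi_i\xi_j/\mu$ and $\xi_i/\sqrt\mu$ are treated in the same way.
\end{proof}

\begin{lemma}[Mixed derivatives]\label{lem:mix}
For $\beta>0$ we have
\begin{align}
\|\Lambda W\|_{\LL_\beta(V^1_{(\tau_0+\tau_2)/2})}&\lesssim\|\Lambda^2W\|_{\LL_\beta(V^0_{\tau_0})}+\|W\|_{\LL_\beta(V^2_{\tau_2})},\label{mix1}\\
\|\Lambda U\|_{\LL_\beta(\HH1)}&\lesssim\|\Lambda^2U\|_{\LL_\beta(\Lp)}+\|U\|_{\LL_\beta(\HH2)}.\label{mix2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mult}, $\|\Lambda^{iy}\|\lesssim e^{\pi|y|}$ on $\LL_\beta(V^k_\tau)$ for $y\in\R$. Complex interpolation with the function $w\mapsto e^{w^2}\Lambda^{2-2w}W$ gives \eqref{mix1}. Apply \eqref{mix1} to $\zeta U$ with $\tau_0=\tau_2=\s_0$, and to $\cZ_\sigma(\zeta U)$ and $(1-\zeta)U$ with $(\tau_0,\tau_2)=(\s_0,\sigma)$. Then Lemma \ref{lem:sp}(i) yields \eqref{mix2}.
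\end{proof}

\section{Variational Solution}\label{sec:var}

For $\mu\in\Sigma$, $f\in L^2(\Omega)$ and $g\in L^2(\p\Omega)$ let $u=R_\mu(f,g)\in H^1(\Omega)$ be the Lax--Milgram solution of
\begin{equation}\label{res}
\mu u-\Delta u=f\quad\text{in }\Omega,\qquad u+\p_\nu u=g\quad\text{on }\p'\Omega .
\end{equation}
We extend $R_\mu$ to data in $\cX:=L^1(\Omega,\langle x\rangle^{-2}\mathrm dx)$ and $\p\cX:=L^1(\p\Omega,\langle y\rangle^{-2}\mathrm dy)$. By H\"older's inequality and Lemma \ref{lem:sp}(i), we have $\Lp\hookrightarrow\cX$ and $\p\HH1\hookrightarrow\p\cX$, and near the tip functions in $\Lp$ and $\p\HH1$ belong to $L^a$ for some $a>1$. We call $u$ \emph{admissible} if $u\in W^{2,p}_{\rm loc}(\overline\Omega\setminus\{0\})$ and $u$ is bounded near the tip.

\subsection{Weighted Estimates}

\begin{lemma}\label{lem:ker}
There are $c,C>0$ such that, with $k(s):=C(1+|\log s|)e^{-cs}$, for all $\mu\in\Sigma$
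\begin{equation}\label{ker}
|R_\mu(f,g)(x)|\le\int_\Omega k(|\mu|^{1/2}|x-y|)\,|f(y)|\dd y+\int_{\p\Omega}k(|\mu|^{1/2}|x-y|)\,|g(y)|\dd y .
\end{equation}
Consequently $R_\mu$ extends to a bounded operator $\cX\times\p\cX\to\cX$ which satisfies \eqref{ker} and
\begin{equation}\label{resid}
R_\mu(f,g)=R_1\big(f+(1-\mu)R_\mu(f,g),\,g\big).
\end{equation}
If $f\in\Lp$ and $g\in\p\HH1$, then $R_1(f,g)$ is an admissible solution of \eqref{res} with $\mu=1$.
\end{lemma}

\begin{proof}
The Robin semigroup is positive, dominates the Dirichlet semigroup and is dominated by the Neumann semigroup \cite[Chapters 2 and 4]{Ouh}. A piecewise linear shear and an even reflection turn the Neumann Laplacian into a uniformly elliptic operator in divergence form on $\R^2$. By Aronson's estimate \cite{Aro}, the Robin heat kernel is therefore at most $C|t|^{-1}e^{-c|x-y|^2/|t|}$ for $t>0$. By self-adjointness, a bound of this form persists for $|\arg t|\le3\pi/8$, see \cite[Section 7.1]{Ouh}. Taking the Laplace transform along the ray $\arg t=-\frac12\arg\mu$ gives \eqref{ker} for $g=0$.

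For $\chi\in C_c(\Omega)$, the function $v:=R_{\bar\mu}(\chi,0)$ thus has the continuous majorant $k(|\mu|^{1/2}|\cdot|)*|\chi|$, and so has its trace. Now \eqref{ker} follows from $\int_\Omega R_\mu(f,g)\bar\chi=\int_\Omega f\bar v+\int_{\p\Omega}g\bar v$. The extension and \eqref{resid} follow by density.

Let $f\in\Lp$ and $g\in\p\HH1$. Since $k$ lies in every $L^a$, $a<\infty$, on the plane and on lines, \eqref{ker} shows that $R_1(f,g)$ is bounded near the tip. It also shows that $R_1:\cX\times\p\cX\to L^p_{\rm loc}(\overline\Omega)$ is continuous. Approximate $(f,g)$ by smooth data of compact support away from the tip, both in $\cX\times\p\cX$ and locally in $L^p\times W^{1-1/p,p}$. The corresponding solutions are smooth in $\overline\Omega\setminus\{0\}$, and they converge in $W^{2,p}_{\rm loc}(\overline\Omega\setminus\{0\})$ by Lemma \ref{lem:loc}.
\end{proof}

To treat boundary data, we define the bounded operator $E_\mu:\cX\to\p\cX$ by
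\[
E_\mu h(y):=\int_0^\infty e^{-s\sqrt\mu}\,h(y+se)\dd s .
\]
If $\tilde g,\p_e\tilde g\in\Lp$, an integration by parts along the rays gives
\begin{equation}\label{trace}
\tilde g|_{\p\Omega}=E_\mu(\sqrt\mu\,\tilde g-\p_e\tilde g).
\end{equation}

\begin{proposition}\label{prop:R}
The function $\Phi(\mu)(f,h):=\mu R_\mu(f,E_\mu h)$ is holomorphic on $\Sigma$ with values in $\mathcal L(\Lp\times\Lp,\Lp)$, and its range is $R$-bounded.
\end{proposition}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator on $\R^2$ and $M_ah:=(M|h|^a)^{1/a}$, where functions are extended by zero. We claim that for each $a>1$
\[
|\Phi(\mu)(f,h)|\lesssim M_af+M_ah .
\]
The majorant given by \eqref{ker} is invariant under scaling, so let $|\mu|=1$. The term with $f$ is at most $CMf$. Since $|x-y-se|\le|x-y|+s$, H\"older's inequality bounds the term with $h$, for a suitable $c>0$, by a multiple of
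\[
\Big(\int_{\p\Omega}\int_0^\infty(1+|\log|x-y||)^{a'}e^{-c|x-y|-cs}\dd s\dd y\Big)^{1/a'}\Big(\int_\Omega e^{-c|x-x'|}|h(x')|^a\dd x'\Big)^{1/a}\lesssim M_ah(x).
\]
This proves the claim. As $0<\sigma<2$, we can choose $1<a<\min\{p,2\}$ with $r^{-\alpha p}\in A_{p/a}(\R^2)$. The maximal operator is bounded on $L^{p/a}(w;\ell^{2/a})$ for $w\in A_{p/a}$ \cite{AJ}. Hence
\[
\Big\|\Big(\sum_i|\Phi(\mu_i)(f_i,h_i)|^2\Big)^{1/2}\Big\|_{\Lp}\lesssim\Big\|\Big(\sum_i|f_i|^2+|h_i|^2\Big)^{1/2}\Big\|_{\Lp},
\]
which is $R$-boundedness. Holomorphy holds on $L^2$ and carries over by density and uniform boundedness.
\end{proof}

\subsection{The Barrier}

Let $A_0:=\Omega\cap\{r<1\}$ and $A_j:=\Omega\cap\{2^{j-1}\le r<2^j\}$ for $j\in\N$. We put
\[
a_j:=4^{-j}\int_{A_j}|u|\dd x,\qquad |u|_*:=\|(2^{-\sigma j}a_j)_{j\ge0}\|_{\ell^p}.
\]
Note that $|u|_*\lesssim\|u\|_{\HH2}$. The next estimate is the only source of the factor $K$.

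\begin{proposition}\label{prop:bar}
Let $\beta>0$. Let $u\in\Lp$ be admissible with $f:=\Delta u\in\Lp$ and $g:=u+\p_\nu u\in\p\HH1$. Then
\[
|u|_*\lesssim K\big(\|f\|_{\Lp}+\|g\|_{\p\HH1}+\beta\|u\|_{\Lp}\big).
\]
\end{proposition}

\begin{proof}
For $x\in\overline\Omega$ let $(\tilde r,\tilde\phi)$ be the polar coordinates of $\tilde x:=x+5e/\sin(\theta/2)$. Then $\operatorname{dist}(\tilde x,\p\Omega)\ge5$ and $\tilde r\approx1+r$. Therefore
\[
\tilde r\sin(\kappa\tilde\phi)\ge\frac{2\kappa}\pi\,\tilde r\min\{\tilde\phi,\theta-\tilde\phi\}\ge3\kappa .
\]
For $j\in\N_0$ define
\[
w:=(2^{-j}\tilde r)^\kappa e^{i\kappa\tilde\phi},\qquad b_j:=\frac{\Im w}{|w+i|^2}.
\]
The function $w$ is holomorphic in $x$, and its derivative has modulus $\kappa|w|/\tilde r$. Moreover $|w+i|^2\ge1+|w|^2$. A direct computation gives
\[
-\Delta b_j=\frac{4\kappa^2|w|^2}{\tilde r^2|w+i|^4},\qquad
|\nabla b_j|\le\frac{3\kappa|w|}{\tilde r|w+i|^2}=\frac{3\kappa\,b_j}{\tilde r\sin(\kappa\tilde\phi)}\le b_j .
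\]
In particular $b_j+\p_\nu b_j\ge0$ on $\p'\Omega$. Since $|w|\approx2^{\kappa(k-j)}$ on $A_k$, we have $-\Delta b_j\gtrsim4^{-j}$ on $A_j$, and $b_j+\tilde r|\nabla b_j|\lesssim2^{-\kappa|j-k|}$ on $A_k$.

Choose $L\in\N_0$ with $2^L\le\rho<2^{L+1}$. For $j\le L$ put $\psi:=b_j\zeta(2^{-L}r)$. The cut-off is radial, so $\psi+\p_\nu\psi\ge0$, and
\[
-\Delta\psi\ge c\,4^{-j}1_{A_j}-C\,4^{-L}2^{-\kappa(L-j)}1_{A_{L+1}} .
\]
With $d_k:=\int_{A_k}|f|+\int_{\p\Omega\cap\overline{A_k}}|g|$, Kato's inequality (Lemma \ref{lem:kato}) yields
\[
2^{-\sigma j}a_j\lesssim\sum_{k=0}^{L+1}2^{\sigma(k-j)-\kappa|k-j|}\,2^{-\sigma k}d_k+2^{(\sigma-\kappa)(L-j)}\,2^{-\sigma L}a_{L+1}.
\]
By H\"older's inequality,
\[
\|(2^{-\sigma k}d_k)_k\|_{\ell^p}\lesssim\|f\|_{\Lp}+\|g\|_{\p\HH1},\qquad
\|(2^{-\sigma k}a_k)_{k>L}\|_{\ell^p}\lesssim\rho^{-2}\|u\|_{\Lp}\le\beta\|u\|_{\Lp}.
\]
Since $\sum_{n\le L+1}2^{\sigma n-\kappa|n|}\approx K$, Young's inequality for sequences completes the proof.
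\end{proof}

\section{Regularity and Parabolic Equation}\label{sec:par}

\subsection{Regularity for the Stationary Problem}

We use the operator $\cN=(r^2\Delta,r\p_\nu)$ and the spaces $\cD^k_\tau=V^k_\tau\times\p V^{k+1}_\tau$ from Appendix \ref{app:neu}.

\begin{proposition}\label{prop:reg}
Let $k\in\N_0$, and let $u$ be admissible with $f:=\Delta u\in\HH k$ and $g:=u+\p_\nu u\in\p\HH{k+1}$. Then
\[
\|u\|_{\HH{k+2}}\lesssim X:=\|f\|_{\HH k}+\|g\|_{\p\HH{k+1}}+|u|_* .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: away from the tip.} The function $u(2^j\cdot)$ solves a Robin problem with parameter $2^j$ and data $4^jf(2^j\cdot)$, $2^jg(2^j\cdot)$. We apply Lemma \ref{lem:loc}, whose constant does not depend on this parameter, multiply by $2^{-j\s_{k+2}}$ and sum over $j\ge0$ in $\ell^p$. As $\s_{k+2}\ge\sigma$, we obtain $\|(1-\zeta)u\|_{V^{k+2}_{\s_{k+2}}}\lesssim X$. In the same way, the $W^{k+2,p}$-norm of $u$ on any fixed annulus is bounded by a multiple of $X$. Hence $v:=\zeta u$ satisfies
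\begin{equation}\label{Nv}
\cN v=\big(r^2f_1,\ r(\zeta g-v)\big),\qquad\|f_1\|_{S^k_{\s_k}}\lesssim X .
\end{equation}

\emph{Step 2: negative weights.} Let $-\frac12<\tau<0$. By Lemma \ref{lem:sp}(i), the norm of $(r^2f_1,r\zeta g)$ in $\cD^k_\tau$ is at most $CX$. Since $u$ is bounded near the tip, Lemma \ref{lem:loc} on the small dyadic annuli shows that $v\in V^{k+2}_\tau$. Put $v_\delta:=\zeta(r/\delta)v$. Theorem \ref{thm:kon} and Step 1 give
\[
\|v_\delta\|_{V^{k+2}_\tau}\le C\|rv_\delta\|_{\p V^{k+1}_\tau}+C_\delta X\le C'\delta\|v_\delta\|_{V^{k+2}_\tau}+C_\delta X .
\]
Fixing a small $\delta$, we find $\|v\|_{V^{k+2}_\tau}\lesssim X$. By the support of $v$, this holds for every $\tau<0$.

\emph{Step 3: iteration.} We claim that $\|v\|_{S^{k+2}_\tau}\lesssim X$ for $0<\tau\le\s_{k+2}$, and argue by induction in steps of $\frac12$. We know that $\|v\|_{S^{k+2}_{\tau-1}}\lesssim X$. Indeed, for $\tau<1$ this is Step 2, and for $\tau\ge1$ it follows from the claim for $\tau-\frac12$ and Lemma \ref{lem:sp}(i). Now \eqref{Nv} and Lemma \ref{lem:sp}(i), (ii) imply for $w:=\cZ^+_\tau v$ that
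\[
\|\cN w\|_{\cD^k_\tau}=\|\cZ^+_\tau\cN v\|_{\cD^k_\tau}\lesssim X .
\]
The function $w$ is bounded and lies in $V^{k+2}_{-1/4}$. By Lemma \ref{lem:neu}, the norm of $\cZ_\tau v=\cY_\tau w$ in $V^{k+2}_\tau$ is at most $CX$. This proves the claim, and $\tau=\s_{k+2}$ gives the assertion.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Uniqueness.} The spaces increase with $\beta$, so let $\beta>0$, and let $U\in\EE_2$ be a solution with zero data. For almost all $(t,z)$, the function $U(t,\cdot,z)$ is admissible by Lemma \ref{lem:sp}(iv), and $\Delta_xU=\p_tU-\Delta_zU\in\Lp$. After a radial cut-off at infinity, Lemma \ref{lem:kato} applies with $\psi=e^{-\langle x\rangle}$. We multiply by $e^{-\langle z\rangle}$, integrate in $z$ and use the classical Kato inequality \cite{Kat} in $z$. It follows that $m(t):=\iint|U|e^{-\langle x\rangle-\langle z\rangle}\dd x\dd z$ satisfies $m'\le Cm$. As $m(0)=0$, we get $U=0$.

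\emph{Existence for $\beta>0$.} Let $\tilde G$ be an almost optimal extension of $G$ in the definition of $\TT_\beta$. Define
\[
W:=\Phi(\Lambda^2)(F,\Lambda\tilde G-\p_e\tilde G),\qquad U:=\Lambda^{-2}W .
\]
By Lemma \ref{lem:mult} and Proposition \ref{prop:R},
\begin{equation}\label{time}
\|\p_tU\|_{\FF_0}+\beta\|U\|_{\FF_0}+\|\Lambda^2U\|_{\FF_0}\lesssim\|F\|_{\FF_0}+\|G\|_{\TT_\beta}.
\end{equation}
By \eqref{trace}, the symbol of the map $(F,\tilde G)\mapsto U$ is $(f,\tilde g)\mapsto R_\mu(f,\tilde g|_{\p\Omega})$. Thus \eqref{resid} gives
\[
U=R_1(F+U-W,\,G)\qquad\text{in }\LL_\beta(\cX).
\]
To justify this, one first convolves in $(t,z)$ with a function whose Fourier transform is smooth and compactly supported, and then passes to the limit. By Lemma \ref{lem:ker}, for almost all $(t,z)$ the function $U(t,\cdot,z)$ is admissible and satisfies
\begin{equation}\label{stat}
\Delta_xU=\Lambda^2U-F,\qquad U+\p_\nu U=G .
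\end{equation}
We apply Proposition \ref{prop:reg} with $k=0$ and Proposition \ref{prop:bar} for fixed $(t,z)$, and integrate. With \eqref{time} we obtain
\[
\|U\|_{\LL_\beta(\HH2)}\lesssim K\big(\|F\|_{\FF_0}+\|G\|_{\GG_0}\big).
\]
The remaining term in $\|U\|_{\EE_2}$ is bounded by \eqref{mix2}.

\emph{The case $\beta=0$.} The data lie in the spaces for every $\beta>0$, with smaller norms, and by uniqueness $U$ does not depend on $\beta$. Since $\sigma<\kappa$, the factor $K$ stays bounded as $\beta\downarrow0$. The estimate follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As before we may assume $\beta>0$. Put $Y:=\|F\|_{\FF_\ell}+\|G\|_{\GG_\ell}$. For $j\le\ell$ let $U_j$ be the solution with data $(\Lambda^jF,\Lambda^jG)$. Then $\Lambda^{-j}U_j\in\EE_2$ solves \eqref{bvp}, so $U_j=\Lambda^jU$ by uniqueness. Theorem \ref{thm1} therefore gives
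\[
\|\Lambda^jU\|_{\LL_\beta(\HH k)}\lesssim KY
\]
for $k\le2$ and $2\le j+k\le\ell+2$. Let now $k\ge3$ and $j+k\le\ell+2$. Proposition \ref{prop:reg}, applied to \eqref{stat} for $U_j$, yields
\[
\|\Lambda^jU\|_{\LL_\beta(\HH k)}\lesssim\|\Lambda^{j+2}U\|_{\LL_\beta(\HH{k-2})}+\|\Lambda^jU\|_{\LL_\beta(\HH2)}+Y .
\]
The assertion follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All terms in the estimate scale alike, so we may take $\gamma=1$. It suffices to prove the estimate in $\LL_\beta$, uniformly in $\beta>0$. The derivatives $\p_tU$ and $\nabla_z^2U$ are controlled by \eqref{time} and Lemma \ref{lem:mult}.

Let $\sigma\ne1$. Then $\sigma\notin\cQ$, and Lemma \ref{lem:sp}(iii) gives $U=U_0+\zeta P$ with $U_0\in\LL_\beta(V^2_\sigma)$ and $P=a_0(\phi)+ra_1(\phi)$. The coefficients depend on $(t,z)$, and $a_1=0$ if $\sigma<1$. Since $\Delta_xU\in\Lp$, the function $P$ is harmonic in $x$. The term of order $r^0$ in the boundary condition $\pm\p_\phi U=-rU$ shows that $a_0'(0)=0$. Hence $a_0$ is constant in $\phi$ and $P$ is affine in $x$. It follows that $\|\nabla_x^2U\|_{\FF_0}\lesssim\|U\|_{\EE_2}$. The singular part of $\Lambda U\in\LL_\beta(\HH1)$ is $\zeta\Lambda a_0$ if $\sigma>1$ and zero otherwise. Therefore $\|\nabla_z\nabla_xU\|_{\FF_0}\lesssim\|\Lambda\nabla_xU\|_{\FF_0}\lesssim\|U\|_{\EE_2}$. As $K\approx1$, this proves the estimate. The case $\sigma=1<\kappa$ follows by interpolating the linear map $F\mapsto\nabla^2U$ between two neighbouring weights.

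Now let $d=0$, $\theta\ne\pi$ and $\kappa\le\sigma<2$. If the estimate holds for one $\gamma$, then by scaling it holds for all $\gamma$ with the same constant. Take $0\ne\chi\in C_c^\infty(\R_+)$, $U_D:=\chi(t)\zeta(r)r^\kappa\sin(\kappa\phi)$ and $F:=(\p_t-\Delta)U_D$. As $\gamma\to\infty$, the Robin solutions converge locally in $L^2$ to the Dirichlet solution $U_D$, by monotone convergence of forms \cite{Sim}. Hence $r^{-\alpha}\nabla^2U_D\in L^q(L^p)$. This is false, because $|\nabla^2U_D|\approx|\chi|r^{\kappa-2}$ near the tip.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm3}(i)--(iii)]
Fix $0\le\chi\in C_c^\infty(\R_+)$ with $\chi\neq0$.

(i): If $\sigma<\kappa$ or $\rho\le16$, then $K\approx1$, and any nonzero $U\in C_c^\infty(\R_+\times A_1^\circ)$ will do. Otherwise $\beta=\rho^{-2}$, and we put
\[
U_D:=\chi(t/\rho^2)\,\omega(r)\,r^\kappa\sin(\kappa\phi),\qquad F:=|(\p_t-\Delta)U_D|
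\]
with a cut-off $\omega$ chosen below. Since the Robin semigroup dominates the Dirichlet semigroup, the solution with data $(F,0)$ satisfies $U\ge|U_D|$.

If $\sigma>\kappa$, take $\omega:=\zeta(r/\rho)$. Then $F\lesssim\rho^{\kappa-2}1_{\{r\le2\rho\}}$, so $\|F\|_{\FF_0}\lesssim\rho^{2/q+\kappa-\sigma}$. The region $2<r<4$ gives $\|U\|_{\EE_2}\gtrsim\rho^{2/q}$.

If $\sigma=\kappa$, put $l:=\log\rho$ and $\omega:=\zeta(2l^{-1}\log^+r)$. Then $|D\omega|+|D^2\omega|\lesssim l^{-1}1_{\{\sqrt\rho\le r\le\rho\}}$ and $\omega\lesssim l^{-1}\log^+(\rho/r)$. This gives $\|F\|_{\FF_0}\lesssim\rho^{2/q}l^{1/p-1}$, while the region $2<r<\sqrt\rho$ gives $\|U\|_{\EE_2}\gtrsim\rho^{2/q}l^{1/p}$.

In both cases the quotient is at least $cK$. The same bounds hold for the norms with $\beta=0$, and letting $\rho\to\infty$ proves the second assertion.

(ii): Suppose that the estimate holds. Taking $F=\chi(t)f(x)$ and the Laplace transform at some $\mu>\beta$, we find $\|R_\mu(f,0)\|_{\Lp}\lesssim\|f\|_{\Lp}$ for all bounded $f$ of compact support in $\overline\Omega\setminus\{0\}$. By the symmetry of $R_\mu$, the same holds in $L^{p'}_{-\alpha}$, for which $\sigma$ is replaced by $2-\sigma$. So we may assume $\sigma\ge2$, that is, $\alpha p\ge2$. The vector $\mathbf n:=-e/\sin(\theta/2)$ satisfies $\mathbf n\cdot\nu=1$ on both sides. Hence $u_0:=e^{-\mathbf n\cdot x}(1+\mu r^2)\zeta(r/\delta)$ satisfies the homogeneous Robin condition. For small $\delta$ and $r\le\delta$ we have
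\[
(\mu-\Delta)u_0\le e^{-\mathbf n\cdot x}\big(\mu^2r^2+4\mu|\mathbf n|r-3\mu\big)\le0 .
\]
Thus $f:=((\mu-\Delta)u_0)_+$ vanishes near the tip. By positivity $R_\mu(f,0)\ge u_0\ge0$. But $u_0\notin\Lp$, a contradiction.

(iii): Choose $\ell\in\N\cap\kappa\N$ and put
\[
h:=r^\ell\big(\log r\,\cos(\ell\phi)-\phi\sin(\ell\phi)\big),\qquad U:=\chi(t)\zeta h .
\]
The function $h$ is harmonic. Since $\sin(\ell\theta)=0$, the normal derivative $\p_\nu h$ is a constant multiple of $r^{\ell-1}$ on each side. We have $\s_{\ell+1}<\ell<\s_{\ell+2}$. So $\zeta h$ belongs to the regular spaces up to order $\ell+1$, the function $F$ is regular, and the only singular term of $G$ is the multiple of $r^{\ell-1}$. On the other hand, $r^\ell\log r\cos(\ell\phi)$ belongs to the singular part of $\zeta h\in\HH{\ell+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(iv)]
We abbreviate $\LL:=\LL_\beta$. Since $\beta\ge1$, we have $\Lambda U\in\LL(\Lp)$ and $U\in\LL(\HH1)$. Hence $\Delta_xU\in\LL(\Lp)$ and $\p_\nu U\in\LL(\p\HH1)$. Let $\Pi$ be the projection from Lemma \ref{lem:proj}. Then $U':=(1-\Pi)U\in\LL(V^2_\sigma)$, and $\Lambda U'\in\LL(V^1_{\sigma-1})$ by \eqref{mix1}. The extension $U'-r^{-1}\cos(\kappa\phi)\p_\phi U'$ shows that $U'+\p_\nu U'\in\TT_\beta$.

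It remains to treat $g_1:=\Pi U$ and $g_2:=\p_\nu\Pi U$ on each side. Both $g_1$ and $rg_2$ have the form $\int_0^\theta Ua\dd\phi$ with smooth $a=a(\phi)$. We regard $g_1$ and $g_2$ as radial functions on $\Omega$ and claim that, for $g\in\{g_1,g_2\}$,
\begin{equation}\label{rad}
\Lambda g\in\LL(\Lp),\qquad\cZ_{\sigma-1}g\in\LL(V^1_{\sigma-1}).
\end{equation}
For $g_1$ this follows from the corresponding properties of $U$. Next, $g_2=\p_\nu U-\p_\nu U'\in\LL(\p\HH1)$, so $W:=\cZ_\sigma^+(rg_2)\in\LL(V^0_\sigma)$ by Lemma \ref{lem:sp}(ii). From $U\in\LL(\HH2)$ we get $\cY_\sigma W\in\LL(V^2_\sigma)$. The operator $1-\cY_\sigma$ gains one derivative on radial functions, whence $W\in\LL(V^2_\sigma)$. By Lemma \ref{lem:sp}(ii) this gives the second part of \eqref{rad}. Moreover $\Lambda^2W\in\LL(\Lp)$, so $\Lambda W\in\LL(V^0_{\sigma-2}\cap V^0_{\sigma-1})$ by \eqref{mix1}. The factors $Z_\lambda$ of $\cZ^+_\sigma$ have $\lambda\ge1>\sigma-1$, so their inverses agree on these two spaces. Thus $\Lambda(rg_2)\in\LL(V^0_{\sigma-1})$, which is the first part of \eqref{rad}.

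On the half of $\Omega$ adjacent to the given side, put $\vartheta:=\phi-\theta/2$, $b:=|\sin\vartheta/\sin(\theta/2)|^\kappa$ and
\[
\tilde G:=\frac{\kappa+2}\kappa\,b\,Z_0g-\frac2\kappa\,Z_\kappa g .
\]
Since $(\kappa+2)Z_0-2Z_\kappa=\kappa$, the trace of $\tilde G$ is $g$. Since $r^\kappa b$ is constant in the direction $e$,
\[
r\p_e\tilde G=\cos\vartheta\,\Big(\frac{\kappa+2}\kappa\,b-\frac2\kappa\Big)(D+2)Z_0Z_\kappa g .
\]
As $\sigma-1<1<2\kappa$, the operator $\cZ_{\sigma-1}$ has at most the factors $Z_0$ and $Z_\kappa$. Therefore \eqref{rad} gives $\Lambda\tilde G,\p_e\tilde G\in\LL(\Lp)$. A jump across the bisector does not affect $\p_e\tilde G$, and we conclude that $G\in\TT_\beta$.
\end{proof}

\appendix

\section{The Neumann Problem at Resonant Weights}\label{app:neu}

Let $\cN u:=(r^2\Delta u,r\p_\nu u)$ and $\cD^k_\tau:=V^k_\tau\times\p V^{k+1}_\tau$. Since $\cN=(D^2+\p_\phi^2,\pm\p_\phi)$, it commutes with every $Z_\lambda$. The following theorem is due to Kondrat'ev \cite{Kon} for $p=2$ and to Maz'ya and Plamenevskii \cite{MP} for general $p$.

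\begin{theorem}\label{thm:kon}
For $k\in\N_0$ and $\tau\notin\kappa\mathbb Z$, the map $\cN:V^{k+2}_\tau\to\cD^k_\tau$ has a bounded inverse $\cN_\tau^{-1}$. If $\tau_1<\tau_2$ are two such weights and $h\in\cD^k_{\tau_1}\cap\cD^k_{\tau_2}$, then $\cN^{-1}_{\tau_1}h-\cN^{-1}_{\tau_2}h$ is a linear combination of the functions $r^{m\kappa}\cos(m\kappa\phi)$ with $m\in\mathbb Z$, $\tau_1<m\kappa<\tau_2$, and of $\log r$ if $\tau_1<0<\tau_2$.
\end{theorem}

\begin{lemma}\label{lem:neu}
Let $\tau>0$. If $w\in V^{k+2}_{-1/4}$ is bounded near the tip and $\cN w\in\cD^k_\tau$, then
\[
\|\cY_\tau w\|_{V^{k+2}_\tau}\lesssim\|\cN w\|_{\cD^k_\tau}.
\]
\end{lemma}

\begin{proof}
Choose $0<\tau_-<\tau<\tau_+$ such that $[\tau_-,\tau_+]\setminus\{\tau\}$ contains no multiple of $\kappa$. The operator $\cY_\tau$ annihilates $r^{m\kappa}\cos(m\kappa\phi)$ for $0\le m\kappa\le\tau$. So by Theorem \ref{thm:kon} the bounded operators $\cY_\tau\cN^{-1}_{\tau_\pm}:\cD^k_{\tau_\pm}\to V^{k+2}_{\tau_\pm}$ agree on the intersection of their domains. By interpolation they define a bounded operator $\cD^k_\tau\to V^{k+2}_\tau$.

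Now $h:=\cN w\in\cD^k_{-1/4}\cap\cD^k_\tau\subset\cD^k_{\tau_-}$. Both $w$ and $\cN^{-1}_{\tau_-}h$ are bounded near the tip, so their difference contains no logarithm. Hence $\cY_\tau w=\cY_\tau\cN^{-1}_{\tau_-}h$, and the estimate follows.
\end{proof}

\begin{lemma}\label{lem:proj}
There is an orthogonal projection $\Pi$ of $L^2(0,\theta)$ onto a finite-dimensional space of smooth functions such that
\[
\|(1-\Pi)u\|_{V^2_\sigma}\lesssim\|u\|_{\HH2}+\|\Delta u\|_{\Lp}+\|\p_\nu u\|_{\p\HH1}.
\]
\end{lemma}

\begin{proof}
The coefficients $a_{\lambda,i}$ of a harmonic function in $\cP^2_2$ solve a fixed linear system of ordinary differential equations. They therefore span a finite-dimensional space of smooth functions, which contains the constants. Let $\Pi$ be the projection onto this space.

For $\tau\in(0,2)\setminus\cQ$ define $T_\tau:\cD^0_\tau\to V^2_\tau$ by $T_\tau(h_1,h_2):=\cN_\tau^{-1}(h_1,(\cZ_\sigma^+)^{-1}h_2)$, with the inverse of $\cZ^+_\sigma$ taken on $\p V^1_\tau$. For data lying in two such spaces, the difference $P$ of the two results is harmonic. Since $\cZ^+_\sigma T_\tau(h_1,h_2)=\cN^{-1}_\tau(\cZ^+_\sigma h_1,h_2)$, Theorem \ref{thm:kon} gives $\cY_2\cZ^+_\sigma P=0$, so $P\in\cP^2_2$. Hence the operators $(1-\Pi)T_\tau$ are consistent. By interpolation they define a bounded operator $\cD^0_\sigma\to V^2_\sigma$.

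It suffices to estimate $v:=\zeta u$. Put $h:=(r^2\Delta v,\cZ^+_\sigma(r\p_\nu v))$ and fix $0<\varepsilon<\min\{1,\kappa,\sigma\}$. By Lemma \ref{lem:sp}, $h\in\cD^0_\varepsilon\cap\cD^0_\sigma$, and $\|h\|_{\cD^0_\sigma}$ is bounded by the right-hand side of the asserted estimate. As $v$ is bounded, $v-T_\varepsilon h$ is constant by Theorem \ref{thm:kon}. Thus $(1-\Pi)v=(1-\Pi)T_\varepsilon h$, and the assertion follows.
\end{proof}

\section{Auxiliary Estimates}

\begin{lemma}[Uniform local regularity]\label{lem:loc}
Let $A:=\Omega\cap\{\frac12<r<2\}$, $A':=\Omega\cap\{\frac14<r<4\}$, $k\in\N_0$ and $\omega\ge0$. Let $u\in W^{2,p}(A')$ satisfy $\Delta u=f$ in $A'$ and $\omega u+\p_\nu u=g$ on $\Gamma:=\p'\Omega\cap\{\frac14<r<4\}$. Then
\[
\|u\|_{W^{k+2,p}(A)}\le C\big(\|f\|_{W^{k,p}(A')}+\|g\|_{W^{k+1-1/p,p}(\Gamma)}+\|u\|_{L^1(A')}\big)
\]
with $C$ independent of $\omega$.
\end{lemma}

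\begin{proof}
For fixed $\omega$ this is classical \cite{ADN}, so only the uniformity has to be shown. Let $v\in W^{k+2,p}(\R^2_+)$, and let $v_1$ solve $(1-\Delta)v_1=(1-\Delta)v$ with zero trace. Let $J$ be the tangential Fourier multiplier with symbol $\langle\xi\rangle$. On the boundary we have $\p_\nu(v-v_1)=Jv$, and hence
\[
(\omega+J)v=(\omega v+\p_\nu v)-\p_\nu v_1 .
\]
The symbols $\langle\xi\rangle/(\omega+\langle\xi\rangle)$ satisfy Mikhlin's condition uniformly in $\omega\ge0$. Together with the estimate for the Dirichlet problem, this gives
\[
\|v\|_{W^{k+2,p}(\R^2_+)}\lesssim\|(1-\Delta)v\|_{W^{k,p}(\R^2_+)}+\|\omega v+\p_\nu v\|_{W^{k+1-1/p,p}(\R)}
\]
uniformly in $\omega$. We apply this to $v=\chi u$ with cut-off functions $\chi$. The commutators $[\Delta,\chi]u$ and $u\p_\nu\chi$ are of lower order and do not involve $\omega$. The usual interpolation and absorption on nested domains replaces them by $\|u\|_{L^1(A')}$.
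\end{proof}

\begin{lemma}[Kato's inequality]\label{lem:kato}
Let $u$ be admissible with $\Delta u\in L^1_{\rm loc}(\overline\Omega)$ and $g:=u+\p_\nu u\in L^1_{\rm loc}(\p\Omega)$. Let $0\le\psi\in C^2_c(\overline\Omega)$ satisfy $\psi+\p_\nu\psi\ge0$ on $\p'\Omega$. Then
\[
\int_\Omega\Re\big(\overline{\operatorname{sgn}u}\,\Delta u\big)\psi\dd x\le\int_\Omega|u|\Delta\psi\dd x+\int_{\p\Omega}|g|\psi\dd y .
\]
\end{lemma}

\begin{proof}
Suppose first that $\psi$ vanishes near the tip. As in \cite{Kat}, the function $u_\varepsilon:=(|u|^2+\varepsilon^2)^{1/2}$ satisfies $\Delta u_\varepsilon\ge\Re(\bar u\Delta u)/u_\varepsilon$. Green's formula gives
\[
\int_\Omega\frac{\Re(\bar u\Delta u)}{u_\varepsilon}\,\psi\le\int_\Omega u_\varepsilon\Delta\psi+\int_{\p\Omega}\Big(\frac{\Re(\bar ug)-|u|^2}{u_\varepsilon}\,\psi-u_\varepsilon\p_\nu\psi\Big).
\]
Letting $\varepsilon\to0$ and dropping $-\int_{\p\Omega}|u|(\psi+\p_\nu\psi)\le0$ proves the inequality. In general, we multiply $\psi$ by the radial function $\chi_l:=\zeta(l^{-1}\log^+(1/r))$. Then $\|\nabla\chi_l\|_{L^1}+\|\Delta\chi_l\|_{L^1}\to0$ as $l\to\infty$. Since $u$ is bounded near the tip, we may pass to the limit.
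\end{proof}

\end{document}
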